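# The mod p cohomology of commuting pairs of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all mod $p$ Betti numbers of the space $\operatorname{Hom}(\mathbb Z^2,U(m))$ of commuting pairs of unitary matrices, for every $m$ and every prime $p$. We do the same for $Sp(m)$ and $Spin(2m+1)$ at odd primes, and for $SU(m)$ when $p\nmid m$. We also answer a question of Adem, Gómez and Gritschacher: for $m\ge2$, their splitting of $\operatorname{Hom}(\mathbb Z^n,U(m))$ holds in integral homology if and only if $n\le2$.

## 1. Introduction

Let $X_m=\operatorname{Hom}(\mathbb Z^2,U(m))$. It is a deformation retract of the variety of commuting pairs in $GL_m(\mathbb C)$ [PS].

### Previous results

Baird [B] computed the cohomology of the identity component of $\operatorname{Hom}(\mathbb Z^n,G)$ over fields whose characteristic does not divide the order of the Weyl group. Ramras and Stafa [RS] found the Poincaré polynomials. For $X_m$ this covers the primes $p>m$, where the total Betti number is $4^m$.

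Much less is known at the remaining primes.

- Baird–Jeffrey–Selick [BJS] and Crabb [C] solved the case $G=SU(2)$.
- Kishimoto–Takeda [KT] proved for several groups, and Gritschacher–Hone [GH] in general, that torsion occurs at each of these primes when $n\ge2$.
- Gritschacher [G] computed the integral *equivariant* cohomology ring of $X_m$, which is torsion free. He names the torsion in ordinary cohomology as a central motivation.
- Adem, Gómez and Gritschacher [AGG] split $\operatorname{Hom}(\mathbb Z^n,U(m))$ stably after inverting $m!$. They note that its homology is unknown, and ask whether their splitting holds in integral homology (their Question C). They report preliminary supporting calculations for $n=2$ and $m=2,3$.

### New results

Fix a prime $p$.

**Theorem 1.** Write $m=\sum_j m_jp^j$ in base $p$. Then
$$\dim H^*(X_m;\mathbb F_p)=\prod_j N_j^{m_j},\qquad N_0=4,\quad N_j=N_{j-1}^{\,p}+2^{p^j}-2^{p^j-p+1}.$$

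To give the individual Betti numbers we define some polynomials in $q$ and $s$. Let ${n\brack b}_q$ be the Gaussian binomial coefficient, which is zero if $b>n$. Put $\bar n=\lfloor n/p\rfloor$. For $0\le\alpha\le p-1$, let $n_\alpha$ be the largest integer $\le n$ congruent to $\alpha$ modulo $p$, and put
$$\Pi^\alpha(n,m)=\prod_{n<i\le m,\ (i\bmod p)>\alpha}(1+sq^i).$$
Define $F^\alpha_{n,b}$ by descending recursion on $\alpha$:
$$F^{p-1}_{n,b}=\sum_{j=0}^{\bar n}(-1)^jq^{p\binom j2}{\bar n\brack j}_{q^p}{n-pj\brack b}_q,$$
$$F^{\alpha-1}_{n,b}=\sum_{i=0}^{\bar n}q^{in_\alpha}{\bar n\brack i}_{q^p}\Pi^\alpha(n-pi,n)\,F^\alpha_{n-pi,b}.$$
Finally put $R_{0,0}=1$ and, for $m\ge1$ and $0\le d\le m$,
$$R_{m,d}(q,s)=\sum_{a=0}^{\bar d}F^0_{m-pa,\,m-d}\;\Pi^0(m-pa,m)\,R_{\bar m,a}(q^p,s).$$

**Theorem 2.** The mod $p$ Poincaré polynomial of $X_m$ is
$$\sum_{a+b+c+d=m}t^{b^2+c^2+2d}{m-d\brack a,b,c}_{t^2}R_{m,d}(t^2,t^{-1}).$$

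Together with the rational Betti numbers, this gives the number of cyclic $p$-primary summands of every group $H^i(X_m;\mathbb Z)$. For example, for $X_4$ and $p=2$ these summands lie in degrees $10,\dots,20$, and their numbers are $2,2,3,5,6,5,2,5,5,2,1$. We do not determine the orders of the summands.

The torus $(S^1)^n$ has a cell for each $a\subseteq\{1,\dots,n\}$, consisting of the points whose coordinates differ from $1$ exactly in the positions $a$. Let $Y_\lambda\subset\operatorname{Hom}(\mathbb Z^n,U(m))$ consist of the tuples with $\lambda_a$ joint eigenvalues in the cell $a$. The summands in [AGG] are the one-point compactifications $Y_\lambda^+$.

**Theorem 3.** Let $m\ge2$. There is an isomorphism
$$H_*(\operatorname{Hom}(\mathbb Z^n,U(m));\mathbb Z)\cong\bigoplus_\lambda\tilde H_*(Y_\lambda^+;\mathbb Z)$$
if and only if $n\le2$.

**Theorem 4.** (a) If $p\nmid m$, the mod $p$ Poincaré polynomial of $\operatorname{Hom}(\mathbb Z^2,SU(m))$ is that of $X_m$ divided by $(1+t)^2$.

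(b) If $p$ is odd and $G=Sp(m)$ or $Spin(2m+1)$, the mod $p$ Poincaré polynomial of $\operatorname{Hom}(\mathbb Z^2,G)$ is
$$\sum_{a+b+c+d=m}t^{b(2b+1)+c(2c+1)+2d}{m-d\brack a,b,c}_{t^4}R_{m,d}(t^4,t^{-1}).$$

The proof also solves a problem in modular invariant theory.

**Theorem 5.** Let $M_m$ be the largest quotient of $\mathbb F_p[x_1,\dots,x_m]$ on which the symmetric group acts trivially. As a module over the symmetric polynomials, its graded Betti number $\beta_{r,n}$ is the coefficient of $s^rq^n$ in $R_{m,m}$.

Pevzner [P] determined this module for $m<2p$. Our formula reproduces her computed Betti tables for $p=2$ and $m=4,5$. It also gives the stability in her Conjecture 1.2, since $R_{m,m}$ modulo $q^p-1$ depends only on $\bar m$. Derksen and Pevzner [DP] proved such stability for the transfer ideal.

**Plan.** Section 2 proves Theorem 3. Section 3 bounds the Betti numbers by Tor groups over symmetric polynomials, and Section 4 bounds those by $R_{m,d}$. Section 5 proves a matching lower bound on the total dimension, so all the bounds are equalities. Section 6 treats the other groups.

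Throughout, $k=\mathbb F_p$, and inequalities between polynomials are coefficientwise. From Section 3 on, cohomology has coefficients in $k$.

## 2. The integral splitting

Put $|\lambda|=\sum_a|a|\lambda_a$, and let $X^{\le\ell}$ be the closed union of the $Y_\lambda$ with $|\lambda|\le\ell$. Then $X^{\le\ell}/X^{\le\ell-1}=\bigvee_{|\lambda|=\ell}Y_\lambda^+$. The Cayley transform gives [AGG, §3]
$$Y_\lambda\cong U(m)\times_{\prod U(\lambda_a)}\prod_aC_{|a|}(\mathfrak u_{\lambda_a}),\tag{2.1}$$
where $C_r(\mathfrak u_d)$ is the cone of commuting $r$-tuples in the Lie algebra.

The case $n=1$ of Theorem 3 is Miller's theorem [Mi].

### The case n = 2

We adapt the transfer argument for symmetric products [D]. Our transfer is the Hall algebra product for torsion sheaves on a curve.

Give $C=S^1\times S^1$ a complex structure. Let $Q_m$ be the space of torsion sheaves $\mathcal F$ on $C$ with an isomorphism $\mathbb C^m\cong H^0(\mathcal F)$. It is open in a Quot scheme and has a support map to $\operatorname{Sym}^mC$. Over the divisors with $n_i$ points in each of some disjoint coordinate discs $\Delta_i$, it is
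$$GL_m\times_{\prod GL_{n_i}}\prod_i\{A_i\in\operatorname{Mat}_{n_i}(\mathbb C):\operatorname{spec}A_i\subset\Delta_i\}.$$
Joint eigenspace decomposition embeds $X_m$ in $Q_m$. Its image is the locus where the blocks are orthogonal and the $A_i$ are normal.

Order the four cells of $C$. Let $Q_\lambda$ parametrize points of $Q_m$ with a filtration by subsheaves whose quotients have lengths $\lambda_a$. Locally, this adds an invariant flag to each $A_i$. So $\pi:Q_\lambda\to Q_m$ is a proper map between complex manifolds of dimension $m^2$. The space $Q_\lambda$ maps to $\prod_a\operatorname{Sym}^{\lambda_a}C$ and contains
$$X_\lambda=U(m)\times_{\prod U(\lambda_a)}\prod_aX_{\lambda_a}.$$

The inclusions $X_m\subset Q_m$ and $X_\lambda\subset Q_\lambda$ are weak equivalences over every open subset of their spaces of divisors. Indeed, the sets defined by disjoint discs and multiplicities form a basis. Over such a set, scaling the $A_i$ to zero reduces the inclusion to a homotopy equivalence
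$$U(m)/(U(m)\cap P)\to GL_m/P,$$
where $P$ is a product of parabolic subgroups of the $GL_{n_i}$. Now apply [Mc, Theorem 6]: a map that is a weak equivalence over each member of a basis-like open cover is a weak equivalence.

Consequently the Gysin map of $\pi$ defines a transfer
$$\pi_!:H^*_K(X_\lambda;\mathbb Z)\to H^*_{K'}(X_m;\mathbb Z).$$
Here $K\subset\prod\operatorname{Sym}^{\lambda_a}C$ is any closed set, $K'$ is its image in $\operatorname{Sym}^mC$, and the subscripts denote supports over these sets.

Let $K_a\subset C$ be the set of points whose coordinates in the positions $a$ equal $-1$. Let $z_a\in K_a$ be the point whose other coordinates equal $1$. Put $K=\prod\operatorname{Sym}^{\lambda_a}K_a$ and $\mathbf D=\sum\lambda_az_a$. By (2.1), $Y_\lambda$ is a bundle of cones whose vertices form the fibre over $\mathbf D$. Hence $\tilde H^*(Y_\lambda^+)=H^*_{\mathbf D}(Y_\lambda)$.

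Define $r:X_\lambda\to Y_\lambda^+$ as follows. On the block $a$, replace the matrices not indexed by $a$ with the identity. If a matrix indexed by $a$ has eigenvalue $1$ on that block, map to the basepoint. For $y\in H^*_{\mathbf D}(Y_\lambda)$ we obtain a class $\pi_!r^*y\in H^*_{K'}(X_m)$.

Every point of $K_a$ other than $z_a$ lies in a cell of dimension greater than $|a|$. So the support of $\pi_!r^*y$ meets $X^{\le|\lambda|}$ only over $\mathbf D$. For the same reason, $(\lambda_az_a)_a$ is the only point of $K$ above $\mathbf D$.

The $z_a$ are distinct, so over neighbourhoods of this point and of $\mathbf D$ both $Q_\lambda\to Q_m$ and $X_\lambda\to X_m$ are isomorphisms. Under this identification $r$ is the identity on $Y_\lambda$. Thus $\pi_!r^*y$ restricts to $y$ on $X^{\le|\lambda|}$.

We have constructed a section of
$$H^*(X_m,X^{\le\ell-1};\mathbb Z)\to H^*(X^{\le\ell},X^{\le\ell-1};\mathbb Z)$$
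for every $\ell$. This proves the splitting in integral cohomology, and therefore in homology.

### The case n ≥ 3

Write $X=\operatorname{Hom}(\mathbb Z^n,U(m))$ and use $\mathbb F_2$ coefficients. If the splitting held, counting dimensions would show that $H^*(X,X^{\le5})\to H^*(X)$ is injective. We find a nonzero element of the kernel.

Let $\Phi$ be the space of orthogonal decompositions $\mathbb C^m=\bigoplus V_g$ labelled by points $g\in S^3=SU(2)$, where summands merge when their labels collide. The map $(S^1)^n\to(S^1)^3\to S^3$ induces
$$X\to\Phi\to SP^\infty S^3=K(\mathbb Z,3).$$
Let $\iota$ be the fundamental class of the last space.

Filter $\Phi$ by $d=\operatorname{codim}V_1$. The first stage is $\Sigma^3\mathbb{CP}^{m-1}_+$. The later quotients have no reduced cohomology in degrees $\le3$, because $C_3(\mathfrak u_d)^+$ is the triple suspension of a connected space for $d\ge2$. So $H^3(\Phi)\to H^3(S^3)$ is injective.

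It follows that on $\Phi$ the class $\iota$ is the pullback of the generator of $H^3(SU(2m))$ under $(V_g)\mapsto\bigoplus\mathrm{id}_{V_g}\otimes g$. Hence $\iota^2=0$ on $\Phi$, and so on $X$.

The subspace $X^{\le5}$ maps into $S^3$. So $\iota^2\in H^6(SP^\infty S^3,S^3)$ pulls back to an element of the kernel. To see that this element is nonzero, restrict it to $\operatorname{Hom}(\mathbb Z^3,U(2))$. The map of quotients is then
$$C_3(\mathfrak u_2)^+\simeq\Sigma^4\big((S^2\times S^2)/\pm\big)\longrightarrow\Sigma^4\mathbb{RP}^2\simeq SP^2S^3/S^3;$$
compare [BJS]. The diagonal gives a section of this map.

Finally, $H^*(SP^\infty S^3)\to H^*(SP^2S^3)$ is onto [D], and $\iota^2$ spans $H^6(K(\mathbb Z,3))$. So $\iota^2$ restricts to the nonzero element of $H^6(SP^2S^3)=H^6(\Sigma^4\mathbb{RP}^2)$. This proves Theorem 3. ∎

## 3. Reduction to symmetric polynomials

Let $Z_{d,m}$ be the one-point compactification of the space of triples $(W,A,B)$, where $W\subset\mathbb C^m$ has dimension $d$ and $A,B$ are commuting Hermitian operators on $W$. Write $\tilde P_{d,m}(t)$ for its reduced Poincaré polynomial.

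By (2.1), $Y_{(a,b,c,d)}$ is an oriented vector bundle of rank $b^2+c^2$ over the bundle of flags of type $(a,b,c)$ in $W^\perp$. Theorem 3, the Thom isomorphism and the Leray–Hirsch theorem give
$$\sum_i\dim H^i(X_m)\,t^i=\sum_{a+b+c+d=m}t^{b^2+c^2}{m-d\brack a,b,c}_{t^2}\tilde P_{d,m}(t).\tag{3.1}$$

Let $O_n=k[e_1,\dots,e_n]$ be the ring of symmetric polynomials in $x_1,\dots,x_n$, with $\deg x_i=1$. Put $e(z)=\sum e_iz^i=\prod(1+x_iz)$. With $V=k[x]$, put
$$\Lambda_n=\Lambda^nV,\qquad M_n=\operatorname{Sym}^nV.$$
These are $O_n$-modules, on which $e(z)$ acts by the map induced by $1+xz$ on $V[z]$. Antisymmetrization identifies $\Lambda_n$ with the free module generated by the Vandermonde determinant.

For an $O_a$-module $E$ and an $O_b$-module $N$, let $E*N$ be $E\otimes_kN$ regarded as a module over $O_{a+b}\subset O_a\otimes O_b$. Thus $O_a*O_b$ is free of graded rank ${a+b\brack a}_q$. For a finitely generated graded $O_n$-module $N$, put
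$$P(N)=\sum_{r,i}\dim\operatorname{Tor}^{O_n}_r(N,k)_i\;s^rq^i.$$

Filter $Z_{d,m}$ by the closed sets $Z^{\le\ell}$ on which $A$ has at most $\ell$ distinct eigenvalues. For $0\le l\le m$, let $\mathcal E(l)$ be the $E_1$-page, with its differential, of the resulting spectral sequence in reduced $U(l)$-equivariant cohomology.

**Proposition 3.1.** The complex $\mathcal E(m)$ is a free $O_m$-resolution of $O_{m-d}*M_d$, with column $\ell$ in homological degree $d-\ell$. An element of polynomial degree $i$ in column $\ell$ has cohomological degree $2i+d+\ell$. Moreover $\mathcal E(l)=\mathcal E(m)/(e_{l+1},\dots,e_m)$.

*Proof.* Consider the stratum where the increasing eigenvalues of $A$ have multiplicities $d_1,\dots,d_\ell$. It is the product of $\mathbb R^\ell$ with the vector bundle with fibre $\bigoplus\operatorname{Herm}(d_i)$ over
$$U(m)/\big(U(d_1)\times\dots\times U(d_\ell)\times U(m-d)\big).$$
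Restrict to the diagonal torus, and to the closed subspace where $W=\mathbb C^d$, both operators are diagonal, and the entries of $A$ weakly increase. The Thom class restricts to the product of the Vandermonde determinants of the blocks, up to sign and suspension.

Restriction is therefore injective. It identifies the contribution of the stratum with $O_{m-d}*\Lambda_{d_1}*\dots*\Lambda_{d_\ell}$, and it identifies $d_1$ with the cellular differential of the Weyl chamber. So $\mathcal E(m)$ is $O_{m-d}$ convolved with
$$\Lambda^dV\to\bigoplus\Lambda^{d_1}V\otimes\Lambda^{d_2}V\to\dots\to V^{\otimes d}.$$
This is the weight $d$ part of the cobar complex of the exterior coalgebra. By Koszul duality it resolves $\operatorname{Sym}^dV$. The last assertion is the Leray–Hirsch theorem for flag bundles. ∎

Taking $l=0$ gives
$$\tilde P_{d,m}(t)\le t^{2d}\,P(O_{m-d}*M_d)(t^2,t^{-1}).\tag{3.2}$$

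## 4. The upper bound

In this section we prove
$$P(O_{m-d}*M_d)\le R_{m,d}.\tag{4.1}$$

### Frobenius twists

For an $O_a$-module $N$, let $N'$ be the $O_{pa}$-module obtained by multiplying degrees by $p$ and letting $e(z)$ act as $e(z^p)$. We write $y_1,\dots,y_a$ for the variables of $O_a'$ and $\Lambda_a'$.

Let $I\subset\operatorname{Sym}V$ be the ideal generated by the $p$-th powers of elements of $V$. Let $T_c$ be the weight $c$ part of $\operatorname{Sym}V/I$.

**Lemma 4.1.** (a) The module $M_d$ has a filtration with quotients $T_{d-pa}*M_a'$, for $0\le a\le\bar d$.

(b) There is an exact sequence of $O_c$-modules
$$0\to T_c\to O_c\to O_{c-p}*\Lambda_1'\to O_{c-2p}*\Lambda_2'\to\cdots.$$
Its differential is $f\otimes\omega\mapsto\sum_l\partial_lf\otimes(y^l\wedge\omega)$, where setting the last $p$ variables of $f$ equal to $x$ gives $\sum_l(\partial_lf)x^{pl}$.

*Proof.* (a) Filter by the powers of $I$, which is generated by a regular sequence. The module structure is as stated because $(v+zxv)^p=v^p+z^p(xv)^p$ in $(\operatorname{Sym}V)[z]$.

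(b) The graded dual of $\bigoplus_cO_c$ is the polynomial ring $k[v_0,v_1,\dots]$, where $v_l$ is dual to $x^l$. The operator $\partial_l$ is dual to multiplication by $v_l^p$. So from $O_c$ onwards the complex is dual to the Koszul complex of the regular sequence $(v_l^p)$, and it is exact in positive degrees. It is $O_c$-linear because $(1+xz)^p=1+x^pz^p$.

Its $H^0$ is spanned by the monomial symmetric polynomials in which each exponent, including $0$, occurs fewer than $p$ times. Symmetrization maps $T_c$ isomorphically onto this span. ∎

### Removing one residue class of variables

For $0\le\alpha\le p-1$, let $O_n^\alpha$ be the quotient of $O_n$ by the $e_i$ with $1\le(i\bmod p)\le\alpha$. Thus $O_n^0=O_n$ and $O_n^{p-1}=O_{\bar n}'$. Write $P^\alpha$ for the Tor series over $O_n^\alpha$.

For an $O_n^{\alpha-1}$-module $E$, let $\operatorname{Kos}_\alpha(E)$ be the Koszul complex on the $e_i$ with $i\equiv\alpha\pmod p$ and $1\le i\le n$. Denote its exterior generators by $\xi_i$. The change of rings spectral sequence gives
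$$P^{\alpha-1}(E)\le\sum_rs^rP^\alpha\big(H_r\operatorname{Kos}_\alpha(E)\big).\tag{4.2}$$

Put $\xi(z)=\sum\xi_iz^i$. Given $j\le\bar n$, define elements $\theta_i$, with coefficients in $O_j'$, by
$$\sum\theta_iz^i\equiv\xi(z)\prod_{r=1}^j(1+y_rz^p)^{-1}\pmod{z^{n+1}}.$$
Let $\Theta_j$ be the exterior $k$-algebra on the last $j$ of them, namely $\theta_{n_\alpha-pl}$ for $0\le l<j$.

**Lemma 4.2.** Let $E$ be an $O^{\alpha-1}_{n-pj}$-module and $N$ an $O_j$-module. Then $E*N'$ is an $O_n^{\alpha-1}$-module, and
$$\operatorname{Kos}_\alpha(E*N')\cong\big(\operatorname{Kos}_\alpha(E)*N'\big)\otimes\Theta_j,$$
with zero differential on $\Theta_j$.

*Proof.* For any residue $\gamma$, the series $\sum_{i\equiv\gamma}e_iz^i$ acts on $E*N'$ as
$$\Big(\sum_{i\equiv\gamma}e_iz^i\Big)\otimes\prod_r(1+y_rz^p).$$
This gives the first claim. It also shows that $d\theta_i=e_i\otimes1$, which is zero for $i>n-pj$. The change of basis from $\xi$ to $\theta$ is unitriangular. ∎

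Fix $b\ge0$. Put $A_n^\alpha=(O_b*O_{n-b})\otimes_{O_n}O_n^\alpha$, interpreted as zero if $n<b$. Take the complex in Lemma 4.1(b) with $c=n-b$, omit $T_c$, convolve with $O_b$, and tensor with $O_n^\alpha$. By Lemma 4.2 in homological degree zero, the result is
$$\mathcal C_n^\alpha:\qquad A_n^\alpha\to A^\alpha_{n-p}*\Lambda_1'\to A^\alpha_{n-2p}*\Lambda_2'\to\cdots.$$
Put $J_n^\alpha=H^0(\mathcal C_n^\alpha)$. In particular $J_n^0=O_b*T_{n-b}$. We write $\langle i\rangle$ for an upward shift of polynomial degree by $i$.

**Proposition 4.3.** Each $\mathcal C_n^\alpha$ is exact in positive degrees. For $\alpha\ge1$, the complex $\operatorname{Kos}_\alpha(J_n^{\alpha-1})$ has homology only in degree zero. That homology has a filtration with quotients
$$(J^\alpha_{n-pi}*O_i')\langle in_\alpha\rangle,\qquad0\le i\le\bar n.$$

*Proof.* We use induction on $\alpha$, and then on $n$. The case $\alpha=0$ is Lemma 4.1(b).

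Consider the double complex $\operatorname{Kos}_\alpha(\mathcal C_n^{\alpha-1})$. By Lemma 4.2, the $i$-th Koszul homology of its $j$-th term is $A^\alpha_{n-pj}*B_{j,i}$, where
$$B_{j,i}=\Lambda_j'\otimes\Theta_j^{\,i}\subset\Lambda_j'\otimes\Lambda^i(\xi)$$
and $\Theta_j^{\,i}$ is the part of exterior degree $i$. We first identify $B_{j,i}$.

Let $\delta(y)$ be the coefficient of $z^{n_\alpha}$ in $\xi(z)/(1+yz^p)$. Then
$$\delta(y_r)=\sum_{l=0}^{j-1}e_l(y_1,\dots,\widehat{y_r},\dots,y_j)\,\theta_{n_\alpha-pl}.$$
The determinant of these coefficients is the Vandermonde determinant, up to sign. So the $\delta(y_r)$ are linearly independent over $k(y_1,\dots,y_j)$. Define an $O_j'$-linear map $\Psi:(\Lambda_{j-i}'*O_i')\langle in_\alpha\rangle\to B_{j,i}$ by
$$\Psi(\omega\otimes u)=\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma\Big(\omega(y_1,\dots,y_{j-i})\,u(y_{j-i+1},\dots,y_j)\,\delta(y_{j-i+1})\cdots\delta(y_j)\Big),$$
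where $\sigma$ runs over the $(j-i,i)$-shuffles.

The formula makes sense over $\mathbb Z$. There its coefficients in the $\theta$-basis are alternating polynomials, so it takes values in $B_{j,i}$ in every characteristic. The map $\Psi$ is injective because the $\delta(y_r)$ are independent. Both sides are free over $O_j'$ of graded rank
$$q^{in_\alpha+p\binom{j-i}2}{j\brack i}_{q^p},$$
so $\Psi$ is an isomorphism. Associativity of the shuffle product gives $y^l\wedge\Psi(\omega\otimes u)=\Psi((y^l\wedge\omega)\otimes u)$.

Hence row $i$ of the first page of the spectral sequence of the double complex is $(\mathcal C^\alpha_{n-pi}*O_i')\langle in_\alpha\rangle$, starting in column $j=i$. Give the position $(j,i)$ total cohomological degree $j-i$. By induction on $n$, every row $i\ge1$ has cohomology only in total degree zero.

The later differentials go from $(j,i)$ to $(j+r,i+r-1)$, with $r\ge2$. So none enters or leaves row zero. By induction on $\alpha$, the abutment is the homology of $\operatorname{Kos}_\alpha(J_n^{\alpha-1})$, which lies in total degrees $\le0$. Therefore row zero, which is $\mathcal C_n^\alpha$, is exact in positive degrees. The whole second page now lies in total degree zero, and the remaining assertions follow. ∎

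**Proposition 4.4.** For every finitely generated graded $O_a$-module $N$,
$$P^\alpha(J_n^\alpha*N')\le F^\alpha_{n,b}\;\Pi^\alpha(n,n+pa)\;P(O_{\bar n}*N)(q^p,s).$$

*Proof.* The complex $\mathcal C_n^{p-1}$ is a finite complex of free $O_{\bar n}'$-modules, exact in positive degrees. So $J_n^{p-1}$ is free. Its graded rank is the Euler characteristic of the complex, which is $F^{p-1}_{n,b}$. This proves the case $\alpha=p-1$. It also shows that all the $F^\alpha_{n,b}$ have nonnegative coefficients.

To pass from $\alpha$ to $\alpha-1$, combine (4.2), Lemma 4.2 and Proposition 4.3:
$$P^{\alpha-1}(J_n^{\alpha-1}*N')\le\prod_{\substack{n<l\le n+pa\\ l\equiv\alpha}}(1+sq^l)\;\sum_iq^{in_\alpha}P^\alpha\big(J^\alpha_{n-pi}*(O_i*N)'\big).$$
Apply the case $\alpha$ to each module $O_i*N$. Since $O_{\bar n-i}*O_i$ is free of graded rank ${\bar n\brack i}_q$, the result is the recursion defining $F^{\alpha-1}_{n,b}$. ∎

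Now take $b=m-d$. By Lemma 4.1(a), $O_{m-d}*M_d$ is filtered by the modules $J^0_{m-pa}*M_a'$. Proposition 4.4 and induction on $m$ prove (4.1).

## 5. The lower bound

### Reduction to prime powers

Put $r_m(w)=\sum_dR_{m,d}(1,1)w^d$. Descending induction on $\alpha$ and the binomial theorem give
$$\sum_bF^\alpha_{n,b}(1,1)\,w^{n-b}=(1+w)^{n-p\bar n}\big((1+w)^p+(2^{p-1-\alpha}-2)w^p\big)^{\bar n}.$$
Put $v=(1+w)^p+(2^{p-1}-2)w^p$ and $w'=2^{p-1}w^p/v$. The recursion for $R$ becomes $r_m(w)=(1+w)^{m_0}v^{\bar m}r_{\bar m}(w')$. Define
$$\sigma_0=1+w,\qquad\sigma_j=\sigma_{j-1}^p+\big(2^{p^j}-2^{p^j-p+1}\big)w^{p^j}.$$
By induction on $j$ we have $v^{p^j}\sigma_j(w')=\sigma_{j+1}(w)$. Hence
$$r_m=\prod_j\sigma_j^{m_j}.\tag{5.1}$$

Put $h_m(w)=\sum_d\dim\tilde H^*(Z_{d,m})\,w^d$. We must show that $h_m\ge r_m$.

Smith's inequality [AP] says that the total mod $p$ Betti number of the fixed set of a circle action is at most that of the space. It was used for commuting tuples in [GH]. For the circle acting with weights $0$ and $1$ on $\mathbb C^m\oplus\mathbb C^{m'}$, the fixed set in $Z_{d,m+m'}$ is $\bigvee_iZ_{i,m}\wedge Z_{d-i,m'}$. Thus $h_{m+m'}\ge h_mh_{m'}$. Also $h_1=1+w$. So $h_m\ge r_m$ follows from the next proposition.

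**Proposition 5.1.** Let $m>1$ be a power of $p$, and let $Z=Z_{m,m}$. Then
$$\dim\tilde H^*(Z)\ge\big(\dim\tilde H^*(Z_{m/p,m/p})\big)^p+2^m-2^{m-p+1}.$$

Fix such an $m$. Put $i_0=m-m/p$ and $I_0=\{m/p,2m/p,\dots,i_0\}$.

Let $\eta_i\in H^{2i-1}(U(m))$ be the standard generator transgressing to $c_i$. The Pontryagin ring $H_*(U(m))$ is exterior on the dual primitive classes $D_1,\dots,D_m$, and $D_1\cdots D_l=\pm[U(l)]$. The $D_i$ act by slant product on the cohomology of any $U(m)$-space. They are derivations. Being integral classes, they commute up to sign with the Bockstein $\beta$.

### A refinement of Smith's inequality

**Lemma 5.2.** We have
$$\dim\tilde H^*(Z)\ge\big(\dim\tilde H^*(Z_{m/p,m/p})\big)^p+2\operatorname{rank}\big(D_{i_0}|\tilde H^*(Z)\big).$$

*Proof.* Let $S\subset U(m)$ be the circle with weights $0,\dots,p-1$, each of multiplicity $m/p$. Both $S$ and its subgroup of order $p$ have fixed set $(Z_{m/p,m/p})^{\wedge p}$. By the localization theorem [AP], the rank of $\tilde H_S^*(Z)$ over $H^*(BS)=k[u]$ is $\dim\tilde H^*(Z^S)$. The Gysin sequence then gives
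$$\dim\tilde H^*(Z)=\dim\tilde H^*(Z^S)+2\dim\operatorname{coker}\big(\tilde H^*_S(Z)\to\tilde H^*(Z)\big).$$
It suffices to show that $D_{i_0}$ kills the image of $\tilde H_S^*(Z)$.

The total Chern class of $S\to U(m)$ is $\prod_{i=0}^{p-1}(1+iu)^{m/p}=1-u^{i_0}$. So in the fibration $U(m)\to U(m)_{hS}\to BS$, where $S$ acts by left translation, $\eta_{i_0}$ transgresses nontrivially and the other $\eta_i$ transgress to zero. Hence $D_{i_0}$ maps to zero in $H_*(U(m)_{hS})$. The composite $U(m)\times Z\to Z\to Z_{hS}$ factors through $U(m)_{hS}\times Z$, which proves the claim. ∎

### A class from the braid group

**Lemma 5.3.** Some $\kappa\in H^{m^2+1}(Z)$ restricts nontrivially to the sphere $Z^{\le1}=(\mathbb R\times\operatorname{Herm}(m))^+$.

*Proof.* Let $\hat Z\subset\operatorname{Herm}(m)\times\operatorname{Mat}_m(\mathbb C)$ be the closed set of pairs $(A,Y)$ such that $Y$ preserves the spectral subspace of $A$ for every interval $(-\infty,a]$. The zero set of
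$$f:\hat Z\to\operatorname{Herm}(m),\qquad f(A,Y)=(Y-Y^*)/2i,$$
is $Z^\circ=Z\setminus\{\infty\}$.

Cup product with the pullback of the generator of $H^{m^2}(\operatorname{Herm}(m),\operatorname{Herm}(m)\setminus0)$ gives a map $H_c^*(Z^\circ)\to H_c^{*+m^2}(\hat Z)$. It is compatible with the filtrations by the number of eigenvalues of $A$. On each stratum, $f$ is a fibrewise linear surjection on a vector bundle, so the map is a Thom isomorphism there. By the five lemma it is an isomorphism. It therefore suffices to show that restriction to scalar $A$,
$$H_c^{2m^2+1}(\hat Z)\to H_c^{2m^2+1}(\mathbb R\times\operatorname{Mat}_m(\mathbb C))=k,$$
is onto.

By extension by zero, we may check this over the connected open set $\mathcal R$ of matrices $Y$ with distinct eigenvalues. For such a $Y$, choosing $A$ is equivalent to assigning a real number to each eigenline. The spectral subspace for $(-\infty,a]$ is then the sum of the lines with number $\le a$. This parametrization is continuous by Gram–Schmidt, and it is proper over $\mathcal R$, so it is a homeomorphism.

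Thus over $\mathcal R$ the space $\hat Z$ is $\mathbb R\times\mathcal W$, where $\mathcal W$ is the rank $m-1$ bundle of real functions on $\operatorname{spec}Y$ with sum zero. The scalar $A$ form the zero section. By the Thom isomorphism and Poincaré duality, the restriction is onto provided the Euler class $e(\mathcal W)\in H^{m-1}(\mathcal R;k^{\mathrm{sgn}})$ is nonzero.

The bundle $\mathcal W$ is pulled back from the space of unordered configurations of $m$ points in $\mathbb C$. The spectrum map to that space has a section, given by companion matrices. On the configuration space the Euler class is nonzero mod $p$ when $m$ is a power of $p$ [V], [BZ]. Indeed, it is Poincaré dual to the Fox–Neuwirth cell on which all real parts are equal. The cells of the next dimension have twisted boundary coefficients $\pm\binom mi$ with $0<i<m$, and these vanish mod $p$. ∎

In column $\ell$ of Proposition 3.1, the polynomial degree is at least $\sum\binom{d_i}2\ge m-\ell$. So for $Z$ all the complexes $\mathcal E(l)$, and hence $\tilde H^*(Z)$, vanish below degree $2m$.

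**Lemma 5.4.** The class $D_1\cdots D_{m-1}\kappa\in\tilde H^{2m}(Z)$ is nonzero.

*Proof.* The map $Z_{hU(l-1)}\to Z_{hU(l)}$ is a sphere bundle with Euler class $e_l$. Up to sign, $D_1\cdots D_{m-1}\kappa$ is obtained by integrating $\kappa$ along these bundles for $l=1,\dots,m-1$ and then restricting to $Z$.

We claim that the $l$-th integral $\kappa_l$ is represented by a cocycle of filtration $l+1$ whose leading term is nonzero in $H^{l+1}(\mathcal E(l))$. Here the superscript is the column. For $\kappa_0=\kappa$ this is Lemma 5.3.

Assume the claim for $l-1$. The filtered cochains of the sphere bundle are equivalent to the cone of multiplication by an Euler cocycle. Represent $\kappa_{l-1}$ by a pair $(a,b)$ of filtration $l$ with $db=0$ and $da=e_lb$. Then $b$ represents $\pm\kappa_l$.

Multiplication by $e_l$ is injective on $\mathcal E(l)$, so the class of $b$ in column $l$ is zero. After changing the pair by a coboundary, $b$ has filtration $l+1$ and $d_1[a]=e_l[b]$. Thus $[b]$ is the image of the previous leading term under the connecting map of
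$$0\to\mathcal E(l)\xrightarrow{e_l}\mathcal E(l)\to\mathcal E(l-1)\to0.$$
The kernel of this connecting map is the image of $H^l(\mathcal E(l))=\operatorname{Tor}^{O_m}_{m-l}(M_m,O_l)$. That group consists of the elements of $M_m$ killed by $e_{l+1},\dots,e_m$. It is zero, because $e_m$ acts injectively on the monomial basis of $M_m$. This proves the claim.

The class $\kappa_{m-1}$ has degree $2m$. There is nothing in lower degrees, so no differential hits its leading term, and $\tilde H^{2m}_{U(m-1)}(Z)\cong\tilde H^{2m}(Z)$. ∎

### Proof of Proposition 5.1

Choose $z\in\tilde H_{2m}(Z)$ pairing to $1$ with the class of Lemma 5.4. The group $PU(m)$ acts on $Z$. Pullback along the action, followed by slant product with $z$, defines
$$\varphi:\tilde H^*(Z)\to H^{*-2m}(PU(m)).$$
Up to sign, $\varphi$ commutes with the $D_l$. It also commutes up to sign with $\beta$, because $\tilde H_{2m-1}(Z)=0$. Put $\bar\kappa=\varphi(\kappa)$, so that $D_1\cdots D_{m-1}\bar\kappa=\pm1$.

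We recall the cohomology of $PU(m)$; compare [BB]. This space is the homotopy fibre of the map $\mathbb{CP}^\infty\to BU(m)$ under which $c_i$ pulls back to $\binom mix^i$. For $0<i<m$, map it to the homotopy fibre of $\binom mix^i:\mathbb{CP}^\infty\to K(\mathbb Z,2i)$. Since $p\mid\binom mi$, this produces $\zeta_i\in H^{2i-1}(PU(m))$ with $U(m)$-coaction $\eta_i\otimes1+1\otimes\zeta_i$ and
$$\beta\zeta_i=\pm\frac1p\binom mix^i.$$
By the Serre spectral sequence, the classes $x^a\zeta_I$ with $a<m$ and $I\subseteq\{1,\dots,m-1\}$ form a basis. We have $D_l\zeta_i=\delta_{li}$ and $D_lx=0$. So the common kernel of $D_1,\dots,D_{m-1}$ is $k[x]/x^m$.

Let $D_{\hat\imath}$ be the product of $D_1,\dots,D_{m-1}$ with $D_i$ omitted. The class $D_{\hat\imath}\bar\kappa$ has odd degree, and $D_l$ sends it to $\pm\delta_{li}$. Hence it equals $\pm\zeta_i$. For $i\in I_0$ we have $p^2\nmid\binom mi$, so
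$$D_{\hat\imath}\,\beta\bar\kappa\ne0\qquad(i\in I_0).\tag{5.2}$$

We claim that the following classes, indexed by subsets $I\subseteq\{1,\dots,m-1\}$, are linearly independent:
$$D_I\bar\kappa\quad(\text{all }I),\qquad D_I\beta\bar\kappa\quad(I\not\supseteq I_0).$$
Let $\mathcal D$ be the exterior algebra on $D_1,\dots,D_{m-1}$. The module $\mathcal D\bar\kappa$ is free, and its socle is spanned by $1$.

Suppose that $f\bar\kappa+g\beta\bar\kappa=0$ is a homogeneous relation among the listed classes, with $g\ne0$. Choose a monomial $D_I$ of $g$ with $|I|$ minimal, and choose $i\in I_0\setminus I$. Multiply the relation by all the $D_l$ with $l\notin I\cup\{i\}$. By minimality and homogeneity, this kills every monomial of $g$ except $D_I$. Hence $D_{\hat\imath}\beta\bar\kappa\in\mathcal D\bar\kappa$.

This class is killed by every $D_l$ with $l<m$, because $\beta(1)=0$. It therefore lies in the socle. Its degree is $2i>0$, so it is zero, contradicting (5.2). This proves the claim.

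The listed classes with $i_0\in I$ lie in $\varphi(D_{i_0}\tilde H^*(Z))$. There are $2^{m-2}+(2^{m-2}-2^{m-p})$ of them. So $\operatorname{rank}D_{i_0}\ge2^{m-1}-2^{m-p}$, and Lemma 5.2 finishes the proof. ∎

### Proof of Theorems 1, 2 and 5

We have shown that $h_m\ge r_m$ for all $m$. So the coefficientwise inequalities (3.2) and (4.1) are equalities:
$$P(O_{m-d}*M_d)=R_{m,d},\qquad\tilde P_{d,m}(t)=t^{2d}R_{m,d}(t^2,t^{-1}).$$
The first equality with $d=m$ is Theorem 5. The second, together with (3.1), is Theorem 2. Setting $t=1$ gives the total dimension $3^mr_m(1/3)$, and (5.1) then gives Theorem 1. ∎

## 6. Proof of Theorem 4

Let $G$ be a compact simply connected group, and let $\gamma$ be a central element of order prime to $p$. The map $(A,B)\mapsto(A,\gamma B)$ preserves the fibres of the projection from $\operatorname{Hom}(\mathbb Z^2,G)$ to $A$. These fibres are centralizers, hence connected groups, and the map acts on them by translation.

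By the Leray spectral sequence, the map acts unipotently on cohomology. Its order is prime to $p$, so it acts trivially. The same holds in the other coordinate.

Part (a) now follows from
$$X_m=\big(\operatorname{Hom}(\mathbb Z^2,SU(m))\times(S^1)^2\big)/(\mathbb Z/m)^2.$$

For part (b), the same observation lets us take $G=Sp(m)$ or $SO(2m+1)$ and work with the space $X$ of pairs lying in a common maximal torus. Filter $X$ by the faces of the simplex $0\le\vartheta_1\le\dots\le\vartheta_m\le\pi$ of conjugacy classes of $A$. Over an open face, $X$ is the product of that face with $G\times_LL^0$, where $L$ is the centralizer of $A$.

Put $\Omega=k[x]\otimes\Lambda(dx)$, with $x$ and $dx$ in cohomological degrees $2$ and $1$. The eigenspaces of $x\mapsto-x$ are
$$\Omega^+=k[x^2]\oplus k[x^2]\,x\,dx,\qquad\Omega^-=k[x^2]\,x\oplus k[x^2]\,dx.$$
Write $\Gamma^n$ for graded-symmetric tensors.

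For odd $p$, the ring $H_L^*(L^0)$ is the algebra of differential forms on the polynomial ring $H^*(BL)$. Restriction to the maximal torus identifies it with
$$\Gamma^{n_0}\Omega^+\otimes\Gamma^{n_1}\Omega\otimes\dots\otimes\Gamma^{n_\ell}\Omega\otimes\Gamma^{n_\infty}\Omega^+.$$
Here $n_0$ and $n_\infty$ count the angles equal to $0$ and $\pi$, and the other $n_i$ are the remaining multiplicities. Indeed, restriction is injective because the Jacobian of the Chern or Pontryagin classes is nonzero. The Hilbert series agree by the $q$-binomial theorem.

These modules are free over $H^*(BG)$, which is $O_m$ in the variables $x_i^2$. So the ordinary $E_1$-page is obtained from the equivariant one by applying $-\otimes_{O_m}k$.

As in Proposition 3.1, restriction to the torus also identifies the differential. The equivariant $E_1$-page is the weight $m$ part of the two-sided cobar complex of the coalgebra $\Gamma\Omega=\Gamma\Omega^+\otimes\Gamma\Omega^-$, with coefficients $\Gamma\Omega^+$ on both sides. Its cohomology is $\Gamma\Omega^+\otimes\operatorname{Cotor}^{\Gamma\Omega^-}(k,k)$.

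This complex of $O_m$-modules splits according to the numbers $(a,b,c,d)$ of tensor factors in the four displayed summands of $\Omega$. By Koszul duality, each piece has cohomology only in column $c+d$. That cohomology is $O_a*\Lambda_b*\Lambda_c*M_d$, with total degree shifted by $3b+3c+2d$.

Hence the ordinary $E_2$-page is the sum of the Tor groups of these modules. Its Poincaré polynomial is the one in Theorem 4(b). In particular its total dimension is $\dim H^*(X_m)$.

Finally, $X_m$ is the fixed set in $X$ of the central circle of $U(m)\subset G$. Smith's inequality forces the spectral sequence to collapse at $E_2$. ∎
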